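\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\SU}{\mathscr{SU}}
\newcommand{\Bun}{\mathscr M_Y(\mathcal G)}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hG}{\widehat{LG}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bP}{\overline\Phi}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
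\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Twisted conformal blocks in positive characteristic]{Anti-invariant bundles and twisted conformal blocks in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the complex numbers, Zelaci identified generalized theta functions on the moduli of anti-invariant bundles with twisted conformal blocks. We determine exactly when this identification holds in characteristic $p>2$. In rank at least three, it holds for the $k$-th power of the Pfaffian or determinant bundle if and only if $k<p$. More generally, we prove the formula conjectured by Pappas and Rapoport in every characteristic $p$, for all generically simple and simply connected parahoric group schemes, tame or not, at central charge less than $p$. This bound is optimal. At any central charge $c$, the formula holds with the Lie algebra replaced by the $j$-th Frobenius kernel, provided that $p^j>c$.
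\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\pi:X\to Y$ be a double cover of smooth connected projective curves over an algebraically closed field $\F$ of characteristic different from $2$. Let $\sigma$ be its involution and $S\neq\emptyset$ its branch locus. Let $\sigma$ act on $\SL_r$ by $\sigma^+(g)={}^tg^{-1}$ or, for $r$ even, by $\sigma^-(g)=J\,{}^tg^{-1}J^{-1}$, where $J$ is the standard alternating matrix. The torsors under
$$\cG^\pm=(\pi_*\SL_r)^{\sigma^\pm}$$
are the $\sigma$-symmetric bundles, respectively the $\sigma$-alternating bundles of trivial type, with trivial determinant. Their stacks $\SU_X^{\sigma,\pm}(r)$ carry the determinant bundle $\cD$. In the alternating case $\cD$ has a square root $\cP$, the Pfaffian bundle.

For $\F=\mathbb C$, Zelaci \cite[Theorem 1.1]{Z} showed that the natural injections
\begin{align}
H^0(\SU_X^{\sigma,-}(r),\cP^k)&\longrightarrow\cV_{\sigma,-}(k),\label{minus}\\
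H^0(\SU_X^{\sigma,+}(r),\cD^k)&\longrightarrow\cV_{\sigma,+}(k)\label{plus}
\end{align}
are bijective. The conformal blocks $\cV_{\sigma,\pm}(k)$ are the linear forms on a tensor product of integrable modules which are killed by $H^0(Y\smallsetminus S,\Lie\cG^\pm)$. The duals of these modules are the spaces of sections of $\cP^k$ or $\cD^k$ on affine flag varieties \cite[Theorem 5.2]{Z}. Taking this as their definition, that is, using Weyl modules, we obtain the maps \eqref{minus} and \eqref{plus} in odd characteristic. Our first result says exactly when they are bijective.

\begin{theo}\label{main1}
Let $\F$ have characteristic $p>2$, and let $r\geqslant2$ and $k\geqslant0$.
\begin{enumerate}
\item The map \eqref{minus} is an isomorphism if and only if $k<p$.
\item For $r\geqslant3$, the map \eqref{plus} is an isomorphism if and only if $k<p$.
\item For $r=2$, the map \eqref{plus} is an isomorphism if and only if either $k\leqslant p-2$, or $k=p-1$ and $g_X-g_Y\leqslant1$.
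\end{enumerate}
For $k\geqslant p$ the spaces $\cV_{\sigma,\pm}(k)$ have infinite dimension.
\end{theo}

Now let the characteristic $p>0$ be arbitrary. Let $\cG$ be any parahoric Bruhat--Tits group scheme over $Y$ whose generic fiber is simply connected and absolutely almost simple. It may be wildly ramified. Let $S\subset Y$ be a non-empty finite set such that $\cG$ is semisimple over $U=Y\smallsetminus S$. Write $\Bun$ for the stack of $\cG$-torsors, $\sQ$ for the product of the affine flag varieties of $\cG$ at the points of $S$, and $\Gamma$ for the ind-group of sections of $\cG$ over $U$. The \emph{central charge} of a line bundle on $\Bun$ is its degree on the affine Grassmannian at a point of $U$. Throughout, $q$ denotes a power $p^j$ with $j\geqslant1$, and $\Gamma_q$ is the kernel of the $j$-th Frobenius morphism of $\Gamma$.

\begin{theo}\label{main2}
Let $\cL$ be a line bundle on $\Bun$ of central charge $c\geqslant0$.
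\begin{enumerate}
\item If $c<p$, then $H^0(\Bun,\cL)=H^0(\sQ,\cL)^{H^0(U,\Lie\cG)}$.
\item If $c<q$, then $H^0(\Bun,\cL)=H^0(\sQ,\cL)^{\Gamma_q}$.
\item For every $p$, $Y$, $S$ and every constant group $\cG$, the first equality fails for $c=p$ and the second fails for $c=q$. For $\SL_r$ they fail for all $c\geqslant p$ and all $c\geqslant q$ respectively.
\end{enumerate}
\end{theo}

The bundle $\cD^k$ has central charge $2k$. So Theorem \ref{main1}(2) goes twice as far as the general bound, and it needs an additional argument. For other groups and $c\geqslant p$, we do not determine all the line bundles for which the first equality holds.

That equality was conjectured in characteristic zero by Pappas and Rapoport \cite[Conjecture 3.7]{PR2}, following the untwisted results of \cite{BL} and \cite{LS}, among others. After Zelaci's theorem, Hong and Kumar \cite{HK} treated Galois covers under a condition on the central charge. The conjecture was then proved by Damiolini and Hong \cite{DH}, and also by Balaji and Pandey \cite{BP}. All these results are in characteristic zero, where an integral ind-group and its Lie algebra have the same invariants \cite[Proposition 7.4]{BL}. That principle is false in characteristic $p$. In positive characteristic, the geometry of loop groups is due to Faltings \cite{F}, Pappas and Rapoport \cite{PR1}, Heinloth \cite{He} and Richarz \cite{R}. Griffin \cite{Gri} has recently developed coinvariants for modular vertex algebras.

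Our proofs show that the divided powers of one root subgroup act trivially on the coinvariants. We use two known ideas: vertex operators come from the Beilinson--Drinfeld Grassmannian \cite{BD}, and invariance amounts to the rationality of correlation functions \cite[Chapter 9]{FB}. The new point is to prove this rationality for the $q$-th divided power of a current. For $c<q$ it follows from the fact that this divided power is zero. For Theorem \ref{main1} we find a loop group submodule of the vacuum module which lies in the part generated by the Lie algebra, and we conclude with a Wronskian argument.

\section{Preliminaries on Kac--Moody algebras in characteristic $p$}\label{prel}
For an ind-proper ind-scheme $Z=\varinjlim Z_n$ over $\F$ with a line bundle $\cL$, put
$$V(Z,\cL)=\varinjlim H^0(Z_n,\cL)^*,\qquad\text{so that}\quad V(Z,\cL)^*=H^0(Z,\cL).$$
Each $\F$-point of $Z$ gives an evaluation vector, defined up to a scalar. These vectors span $V(Z,\cL)$ if $Z$ is reduced. An automorphism of $(Z,\cL)\otimes R$ acts $R$-linearly on $V(Z,\cL)\otimes R$.

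Let $G$ be a simple, simply connected group over $\F$ with highest root $\theta$. Let $LG$, $L^+G$ and $\Gr$ be its loop group, positive loop group and affine Grassmannian in a variable $\tau$. By \cite{F}, the ind-scheme $\Gr$ is the union of its Schubert varieties, which are normal and satisfy $H^1(\cO)=0$. Its Picard group is generated by an ample bundle $\cO(1)$. A central extension $\hG$ of $LG$, split over $L^+G$, acts on the line bundles of all the affine flag varieties of $G$.

Let $\hg$ be the Lie algebra of $\hG$, with simple roots $\alpha_i$ and Chevalley generators $e_i,f_i$. We write $e(n)$ and $f(n)$ for the root vectors $e_\theta\otimes\tau^n$ and $e_{-\theta}\otimes\tau^n$, and take $f_0=e(-1)$. The \emph{vacuum module} is
$$M_c=V(\Gr,\cO(c)),$$
and $\vac\in M_c$ is the evaluation vector at the base point. We put $M'_c=\mathrm U(\hg)\vac$.

Let $M=V(Z,\cL)$, with $Z$ an affine flag variety of $G$. A vector of $M$, possibly zero, is \emph{singular of weight} $\Lambda$ if the Iwahori subgroup of $\hG$ acts on it by the character $\Lambda$. The \emph{coordinates} of $\Lambda$ are the integers $\Lambda(i)=\langle\Lambda,\alpha_i^\vee\rangle$. The weight is \emph{restricted} if all of them lie in $[0,p-1]$. The vector $\vac$ is singular, with coordinate $c$ at the node $0$ and coordinate $0$ elsewhere.

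The following lemma adapts standard arguments for reductive groups.

\begin{lemm}\label{singular}
Let $b\in M$ be singular of weight $\Lambda$.
\begin{enumerate}
\item If $\Lambda(i)=p-1+j$ with $0<j<p$, then $f_i^jb$ is singular of weight $\Lambda-j\alpha_i$.
\item If $\Lambda$ is restricted, then $\mathrm U(\hg)b$ is stable under $\hG(\F)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Under the $i$-th minimal parahoric subgroup, $b$ generates a quotient of the Weyl module of $\SL_2$ of highest weight $\Lambda(i)$. The pro-unipotent radical acts trivially on it. In case (1), for $1\leqslant n\leqslant j$, the divided powers satisfy
$$e_i^{(n)}f_i^{(j)}b=\binom{p-1+n}{n}f_i^{(j-n)}b=0.$$
The left side also vanishes for $n>j$. This proves (1).

In case (2), the space $\mathrm U(\hg)b$ is stable under the Iwahori subgroup. A representative of the $i$-th simple reflection sends $b$ to a multiple of $f_i^{\Lambda(i)}b/\Lambda(i)!$, so it also preserves $\mathrm U(\hg)b$. These elements generate $\hG(\F)$.
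\end{proof}

The group $L^+G$ and the loop group of the root subgroup of $\theta$ are reduced. Hence, if $I\subset M_c$ is stable under $\hG(\F)$, then $I\otimes R$ is stable under the lifts of their $R$-points, for every $\F$-algebra $R$.

\section{Loop groups and uniformization}
In this section and the next two, $\cG$, $S$ and $\cL$ are as in Theorem \ref{main2}, and $G$ is the simply connected group over $\F$ of the same type as $\cG$. We put $A=\cO(U)$. Thus $\Gamma(R)=\cG(A\otimes R)$ and $\Lie\Gamma=H^0(U,\Lie\cG)$.

\subsection{Parahoric torsors and conformal blocks}
The ind-scheme $\sQ$ classifies $\cG$-torsors trivialized over $U$. It is ind-proper \cite[Theorem A]{R} and connected \cite[Theorem 0.1]{PR1}. By the uniformization theorem \cite[Theorem 1]{He}, the map $\sQ\to\Bun$ is a $\Gamma$-torsor. So, with $V=V(\sQ,\cL)$,
$$H^0(\Bun,\cL)=(V^*)^\Gamma.$$

\begin{defi}
The space of \emph{conformal blocks} is $(V^*)^{\Lie\Gamma}$. The space of \emph{conformal blocks of order $q$} is $(V^*)^{\Gamma_q}$.
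\end{defi}

Each of these spaces is the dual of a space of coinvariants $W$. Since $\Gamma$ normalizes $\Lie\Gamma$ and $\Gamma_q$, the space $W$ is a quotient $\Gamma$-module of $V$. The question is whether $\Gamma$ acts trivially on $W$.

\subsection{Connectedness}
The generic fiber of $\cG$ is quasi-split by Steinberg's theorem. A Borel subgroup of it extends over $U$, and contains a maximal torus because $U$ is affine. Fix such a pair, and let $\mathcal U^\pm$ be the unipotent radicals of this Borel subgroup and of its opposite.

The next proof follows Drinfeld's argument, which is used in characteristic zero in \cite{LS}, \cite{Z} and \cite{HK}.

\begin{prop}\label{connected}
The ind-group $\Gamma$ is connected.
\end{prop}
\begin{proof}
Let $y\in U$, and let $\Gamma'$ be the group attached to $S\cup\{y\}$. By uniformization, the orbit map from $\Gamma'$ to the affine Grassmannian at $y$ is a $\Gamma$-torsor. Push it out to a torsor under the discrete group $\pi_0(\Gamma)$.

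A Schubert variety is normal. It is simply connected, because its Demazure resolution is a tower of $\mathbb P^1$-bundles and has connected fibers. So every torsor under a discrete group is trivial on it. Normalizing at the base point, we trivialize our torsor on the whole Grassmannian. This gives a locally constant map $\Gamma'\to\pi_0(\Gamma)$ extending $\Gamma\to\pi_0(\Gamma)$. Hence $\pi_0(\Gamma)\to\pi_0(\Gamma')$ is injective. The same then holds for any finite enlargement of $S$.

The generic fiber being quasi-split and simply connected, $\cG(\F(Y))$ is generated by the groups $\mathcal U^\pm(\F(Y))$ \cite[Lemma 64]{St}. So, after enlarging $S$, a given $\gamma\in\Gamma(\F)$ is a product of sections of $\mathcal U^\pm$. Each factor is contracted to $1$ by conjugation by the sum of the positive coroots or by its inverse. Thus the class of $\gamma$ is trivial.
\end{proof}

\subsection{The highest root}
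The highest root is fixed by all diagram automorphisms. So its root space is a line bundle $\cN\subset\Lie\cG|_U$, and there is a root homomorphism $\exp:\cN\to\cG|_U$. For $a\in H^0(U,\cN)$, write the action of $\exp(ua)$ on a $\Gamma$-module as $\sum_{n\geqslant0}u^na^{(n)}$.

\begin{prop}\label{root}
Let $W$ be a $\Gamma$-module on which $a^{(n)}=0$ for all $a\in H^0(U,\cN)$ and all $n>0$. Then $\Gamma$ acts trivially on $W$.
\end{prop}
\begin{proof}
The kernel $\Gamma_W$ of the action is a closed normal subgroup. It contains $\exp(a)$ for all $a\in H^0(U,\cN)\otimes R$ and all $R$, because $H^0(U,\cN)$ is a union of reduced affine spaces.

The span of the $G(\F)$-conjugates of $e_\theta$ is an ideal of $\Lie G$ containing the long root vectors. A short root is a sum $\alpha+\beta$, with $\alpha$ a long root and $\beta$ a root such that $\alpha-\beta$ is not a root. Then $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}$. So the ideal contains all root vectors, and it equals $\Lie G$ since $G$ is simply connected.

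For $y\in U$, the image of $\Gamma(\F)$ in $\cG_y(\F)$ contains $\mathcal U_y^\pm(\F)$, because $U$ is affine and the $\mathcal U^\pm$ are successive extensions of vector bundles. So this image is all of $\cG_y(\F)$. Therefore there are $\gamma_1,\dots,\gamma_m\in\Gamma(\F)$ such that
$$\cN^{\oplus m}\longrightarrow\cG|_U,\qquad(a_i)\longmapsto\prod_i\gamma_i\exp(a_i)\gamma_i^{-1}$$
is smooth along the zero section. By the infinitesimal lifting property, $\Gamma_W$ contains the formal completion of $\Gamma$ at $1$. It then contains the formal completion at each of its own $\F$-points. So $\Gamma_W$ is open and closed in $\Gamma$, and Proposition \ref{connected} concludes.
\end{proof}

We shall use the following condition on a $\Gamma$-module $W$:
\begin{equation}\tag{$H_q$}
a^{(n)}=0\ \text{ on $W$, for all $a\in H^0(U,\cN)$ and $0<n<q$.}
\end{equation}
The operator $a^{(n)}$ is a non-zero multiple of a product of operators $a^{(p^i)}$ with $p^i\leqslant n$. So the coinvariants of $\Lie\Gamma$ satisfy $(H_p)$. Those of $\Gamma_q$ satisfy $(H_q)$, since $\exp(ua)\in\Gamma_q$ when $u^q=0$.

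Under $(H_q)$, the map $a\mapsto a^{(q)}$ is additive and homogeneous of degree $q$. Hence, for $\varphi\in W^*$ and $w\in W$,
\begin{equation}\label{eta}
\eta_{\varphi,w}(a)=\varphi(a^{(q)}w)^{1/q}
\end{equation}
is a linear form on $H^0(U,\cN)$. If all these forms vanish, then $(H_{pq})$ holds.

\section{Vertex operators}

\subsection{Charts}
A \emph{chart} at $y\in U$ consists of the following data:
\begin{itemize}
\item an integral \'etale $A$-algebra $B$ with a point above $y$;
\item a rational function $t$ on $Y$ and a rational section $\nu$ of $\cN$, both regular on $\Spec B$, such that $dt$ and $\nu$ vanish nowhere on $\Spec B$;
\item an isomorphism $\cG_B\cong G_B$ taking $\exp(u\nu)$ to $\exp(ue_\theta)$.
\end{itemize}
Charts exist at every $y$. Fix one. Let $\Delta\subset Y\times\Spec B$ be the graph of $\Spec B\to Y$, and put $\tau=t\otimes1-1\otimes t$. The completion along $\Delta$ has ring $B[[\tau]]$. Its projection to $Y$ lifts to $\Spec B$, so the chart splits $\cG$ on it.

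The torsors trivialized outside $S\cup\Delta$ are therefore classified by $\sQ\times\Gr\times\Spec B$. The Picard schemes of the Schubert varieties of $\Gr$ are \'etale, and $\sQ\times\Spec B$ is connected. So the pullback of $\cL$ is $\cL\boxtimes\cO(c)\boxtimes\cO$. We normalize this identification along the base point of $\Gr$.

For a $B$-algebra $R$, the group $\cG(U_R\smallsetminus\Delta)$ acts by changing the trivialization. Hence it acts on $V\otimes M_c\otimes R$. If $g_\Delta\in\hG(R)$ lifts the expansion of $g$ along $\Delta$, then $g$ acts as
\begin{equation}\label{split}
g_S\otimes g_\Delta,
\end{equation}
for some automorphism $g_S$ of $V\otimes R$. Such a lift exists when $R=B[u]/(u^N)$ and $g\equiv1\bmod u$, and we then take $g_\Delta\equiv1\bmod u$. In particular, a section $a$ of $\cN$ over $U_B\smallsetminus\Delta$ gives operators $a^{(n)}$ on $V\otimes M_c\otimes B$. Since $U_B$ is affine, the Laurent expansion along $\Delta$ of a section of $\cN$ or of $\Lie\cG$ can be prescribed to any finite order.

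Let $K_x$ be the local field of $Y$ at $x$, and put $K_S=\prod_{x\in S}K_x$. The ring $\mathbf K=K_S\otimes_AB$ is a finite product of fields $\F((z))$, which we call the \emph{places} of the chart. Each place is a finite separable extension of some $K_x$, and $B$ embeds in it.

\subsection{The Beilinson--Drinfeld viewpoint}
Fix a place, and put $O=\F[[z]]$. We again write $\Delta$ for the graph of $\Spec O\to Y$. Let $\sZ$ be the functor over $O$ of $\cG$-torsors trivialized outside $S\cup\Delta$. Then
$$\sZ\otimes\F((z))=(\sQ\times\Gr)\otimes\F((z)),\qquad\sZ\otimes O/z^n=\sQ\otimes O/z^n.$$
A faithful representation of $\cG$ with quasi-affine quotient shows, as in \cite[\S1.2]{R}, that $\sZ$ is a separated ind-scheme of ind-finite type.

It is also ind-proper. To check the valuative criterion, it suffices to consider a complete discrete valuation ring over $O$ with algebraically closed residue field, in which $z\ne0$. A point over its fraction field is a point $E$ of $\sQ$ together with a modification of $E$ along $\Delta$. The point $E$ extends, and the extension is trivial on the completion along $\Delta$. The modification then extends, because the Beilinson--Drinfeld Grassmannian of a parahoric group scheme is ind-projective \cite[\S1]{R}.

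Let $C=\F[u]/(u^N)$ with $N\geqslant1$, and let $g$ be an automorphism of $(\sZ,\cL)\otimes C$ over $O\otimes C$. Its generic fiber acts on $V\otimes M_c\otimes\F((z))\otimes C$. Its reductions modulo the powers of $z$ define an automorphism $\iota(g)$ of $V[[z]]\otimes C$.

\begin{prop}\label{vertex}
There is an $\F((z))$-linear map
$$\Phi:V\otimes M_c\otimes\F((z))\longrightarrow V((z))$$
such that $\Phi(v\otimes\vac)=v$, and such that $\Phi\circ g=\iota(g)\circ\Phi$ for every $g$ as above.
\end{prop}
\begin{proof}
Let $Z\subset\sZ$ be a closed subscheme, proper and flat over $O$. The module $H=H^0(Z,\cL)$ is free of finite rank. By the theorem on formal functions, $H=\varprojlim H^0(Z\otimes O/z^n,\cL)$. So restriction of sections defines an $O$-linear map
$$\operatorname{res}:V^*[[z]]=\varprojlim H^0(\sQ\otimes O/z^n,\cL)\longrightarrow H.$$
By flatness, the kernel of $H\to H^0(Z\otimes O/z^n,\cL)$ is $z^nH$. Thus, for $\varphi\in V^*$, the class of $\operatorname{res}(\varphi)$ modulo $z^n$ depends only on the restriction of $\varphi$ to some finite type subscheme of $\sQ$. For $\lambda\in\operatorname{Hom}_O(H,O)$, it follows that $\lambda\circ\operatorname{res}$ is the pairing with a unique element $\Phi(\lambda)\in V[[z]]$.

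The generic fibers of the schemes $Z$ exhaust the generic fiber of $\sZ$. Inverting $z$ and taking the limit over $Z$, we obtain $\Phi$. The construction is functorial and commutes with $\otimes\,C$, which gives the equivariance. Finally, $\sQ\otimes O$ is a closed sub-ind-scheme of $\sZ$, lying generically over the base point of $\Gr$. Taking $Z$ inside it gives $\Phi(v\otimes\vac)=v$.
\end{proof}

Let $W$ be a quotient $\Gamma$-module of $V$. Project $\Phi$ to $W((z))$ and collect all the places. We get a $B$-linear map
$$\bP:V\otimes M_c\otimes B\longrightarrow\prod_{\text{places}}W((z)).$$
The target contains $W\otimes B$, embedded diagonally.

\begin{defi}
A vector $b\in M_c$ is \emph{rational} if $\bP(v\otimes b)\in W\otimes B$ for all $v\in V$.
\end{defi}

The vector $\vac$ is rational.

Let $a$ be a section of $\cN$ over $U_B\smallsetminus\Delta$. At a given place, some multiple $z^ma$ extends over $U_O\smallsetminus\Delta$. Reducing modulo the powers of $z$, we get an expansion $\sum_la_lz^l$ of $a$ with $a_l\in H^0(U,\cN)$. We have $\iota(\exp(uz^ma))=\prod_l\exp(uz^{m+l}a_l)$. If $W$ satisfies $(H_q)$, Proposition \ref{vertex} therefore gives
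\begin{equation}\label{ward}
\bP\big(a^{(n)}(v\otimes b)\big)=
\begin{cases}0&\text{if }0<n<q,\\ \sum_lz^{ql}a_l^{(q)}\,\bP(v\otimes b)&\text{if }n=q.\end{cases}
\end{equation}

\begin{lemm}\label{lie}
If $\Lie\Gamma$ kills $W$, then every vector of $M'_c$ is rational.
\end{lemm}
\begin{proof}
Let $\xi$ be a section of $\Lie\cG$ over $U_B\smallsetminus\Delta$. Its expansion at each place lies in $(\Lie\Gamma)((z))$. So Proposition \ref{vertex} and \eqref{split} give
$$\bP(v\otimes\xi_\Delta b)=-\bP(\xi_Sv\otimes b).$$
The expansion of $\xi$ along $\Delta$ can be prescribed to any finite order, and $b$ is killed by all elements of sufficiently high order. Hence the rational vectors form a $\hg$-submodule.
\end{proof}

\subsection{Residues}
By Serre duality, every linear form $\eta$ on $H^0(U,\cN)$ can be written
$$\eta(a)=\sum_{x\in S}\Res_x\big(a\,h\,\nu^{-1}dt\big),\qquad h\in K_S.$$
The form $h\nu^{-1}dt$ is unique modulo $H^0(U,\cN^{-1}\otimes\Omega_U)$. We call $h$ a \emph{density} of $\eta$. We say that $\eta$ is \emph{regular at} $y$ if $h\nu^{-1}dt$ is the expansion of a rational section of $\cN^{-1}\otimes\Omega_U$ regular at $y$. This depends neither on the density nor on the chart. By the residue theorem,
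\begin{equation}\label{everywhere}
\text{a linear form which is regular at every $y\in U$ is zero.}
\end{equation}
Let $\partial^{(n)}$ be the Hasse derivatives with respect to $t$. They act compatibly on $B$, $K_S$ and $\mathbf K$.

\begin{lemm}\label{residue}
Let $\eta$ have density $h$.
\begin{enumerate}
\item If a section $a$ of $\cN$ over $U_B\smallsetminus\Delta$ has polar part $\nu/\tau^{n+1}$ along $\Delta$, then $\sum_l\eta(a_l)z^l\equiv\partial^{(n)}h$ in $\mathbf K/B$.
\item If $h^q\in B$, then $\eta$ is regular at $y$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Put $\omega=a\,h\,\nu^{-1}dt$, a differential along the factor $Y$. Over $B$, the divisors $S$ and $\Delta$ are disjoint. So the sum of the residues of $\omega$ along $S$ is an element $\beta\in B$.

Fix a place, lying over $x$. A uniformizer $t_x$ takes a value $\zeta\in zO$ on $\Delta$. Near $x$, we have
$$\omega\in O[[t_x]]\big[1/(z\,t_x(t_x-\zeta))\big]\,dt_x.$$
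Decompose $\omega$ into partial fractions, using Weierstrass division. This shows that expanding $\omega$ in powers of $z$ and taking residues termwise gives the sum of its residues at $t_x=0$ and at $t_x=\zeta$. At the other points of $S$ there is no second pole. Hence, at this place,
$$\sum_l\eta(a_l)z^l=\beta+\Res_\Delta\omega=\beta+\partial^{(n)}h.$$
The element $\beta$ is the same for all places.

(2) The ring $\cO_{Y,y}\otimes_AB$ is faithfully flat over the local ring $\cO_{Y,y}$. So $K_S/\cO_{Y,y}$ injects into its tensor product with $B$, and $h^q\in\cO_{Y,y}$. As $K_x$ is separable over $\F(Y)$, the rational function $h^q$ is a $q$-th power in $\F(Y)$. Since $q$-th roots are unique in $K_S$, we get $h\in\cO_{Y,y}$.
\end{proof}

\section{Generalized theta functions and conformal blocks}

\subsection{Central charge less than $q$}
\begin{prop}\label{small}
Let $W$ be a quotient $\Gamma$-module of $V$ satisfying $(H_q)$, with $q>c$. Then $\Gamma$ acts trivially on $W$.
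\end{prop}
\begin{proof}
Fix $y\in U$ and a chart at $y$. Choose a section $a$ with polar part $\nu/\tau$ along $\Delta$. The expansion of $g=\exp(ua)$ along $\Delta$ is the product of $\exp(ue_\theta/\tau)$ and an element of $L^+G$. Working modulo $u^{q+1}$, we can therefore arrange in \eqref{split} that
$$g_\Delta\vac=\sum_nu^nb_n,\qquad b_n=f_0^{(n)}\vac.$$
We have $b_n=0$ for $n>c$, since $\vac$ has highest weight $c$ for the $\SL_2$ of the node $0$. Writing $g_S=\sum_n u^ng_n$, with $g_0=1$, we obtain
$$a^{(n)}(v\otimes\vac)=v\otimes b_n+\sum_{i<n}g_{n-i}v\otimes b_i.$$
By \eqref{ward} and induction, $b_n$ is rational for $n<q$. The vector $b_q$ is rational because it is zero. Hence $\bP(a^{(q)}(v\otimes\vac))\in W\otimes B$.

Let $w\in W$ be the image of $v$, let $\varphi\in W^*$, and let $h$ be a density of $\eta=\eta_{\varphi,w}$. Applying $\varphi$ to the case $n=q$ of \eqref{ward}, we find
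$$\Big(\sum_l\eta(a_l)z^l\Big)^q\in B.$$
By Lemma \ref{residue}, $h^q\in B$, and $\eta$ is regular at $y$. Since $y$ is arbitrary, $\eta=0$ by \eqref{everywhere}. So $W$ satisfies $(H_{pq})$. By induction all the operators $a^{(n)}$ with $a\in H^0(U,\cN)$ and $n>0$ vanish on $W$, and Proposition \ref{root} applies.
\end{proof}

\begin{prop}\label{sharp}
Assume that $\cG$ splits over a tamely ramified extension of $K_x$ for each $x\in S$. Let $\cL=\cM^q\otimes\cL'$, where $\cM$ and $\cL'$ are line bundles on $\Bun$, the bundle $\cM$ is ample on $\sQ$, and $\cL'$ has a non-zero section $\vartheta$ on $\Bun$. Then $(V^*)^{\Gamma_q}$ and $(V^*)^{\Lie\Gamma}$ have infinite dimension and differ from $H^0(\Bun,\cL)$.
\end{prop}
\begin{proof}
By \cite[Theorems 0.2 and 8.4]{PR1}, $\sQ$ is an increasing union of compatibly Frobenius split Schubert varieties. So every section of $\cM$ on a Schubert variety extends to $\sQ$. Thus $H^0(\sQ,\cM)$ has infinite dimension. By homogeneity it generates $\cM$, and by ampleness the resulting map to projective space contracts no curve. For $a\in H^0(U,\cN)$ with a pole of high order, $\exp(ua)$ moves the base point along a curve. Hence some section of $\cM$ on $\sQ$ is not invariant under $\Gamma(\F)$.

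The map $s\mapsto s^q\vartheta$ from $H^0(\sQ,\cM)$ to $V^*$ is semilinear, injective and $\Gamma(\F)$-equivariant. Its image is fixed by $\Gamma_q$ and killed by $\Lie\Gamma$, because $s^q$ is a pullback by Frobenius. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For (1) and (2), apply Proposition \ref{small} to the coinvariants of $\Lie\Gamma$ and of $\Gamma_q$. For a constant group there is a line bundle $\cM$ of central charge $1$ on the moduli stack \cite{F}. For $\SL_r$ it is the determinant bundle, which has a non-zero section. So (3) follows from Proposition \ref{sharp}.
\end{proof}

\subsection{Beyond the bound}
The following criterion applies to some line bundles with $c\geqslant p$.

\begin{prop}\label{beyond}
Assume that $c<p^2$. Let $I\subset M'_c$ be a subspace stable under $\hG(\F)$. Suppose that for every $y\in U$ there are a chart at $y$ and a place of it for which the coefficients of the series $\Phi(v\otimes b)$, with $v\in V$ and $b\in I$, span $V$. Then $H^0(\Bun,\cL)=(V^*)^{\Lie\Gamma}$.
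\end{prop}
\begin{proof}
Let $W$ be the coinvariants of $\Lie\Gamma$, and take $q=p$ in \eqref{eta}. Fix $\varphi\in W^*$, $y\in U$ and the given chart. Let $v\in V$ and $b\in I$. By Lemma \ref{lie},
$$\bP(v\otimes b)=\sum_{i=1}^Nw_i\otimes\omega_i,$$
with $w_i\in W$, and with $\omega_i\in B$ linearly independent over $\F$. Let $h_i$ be a density of $\eta_{\varphi,w_i}$.

Let $a$ have polar part $\nu/\tau^{n+1}$ along $\Delta$. By \eqref{split} and the end of Section \ref{prel}, $a^{(p)}(v\otimes b)$ lies in $V\otimes I\otimes B$. So its image under $\bP$ lies in $W\otimes B$. From \eqref{ward} and Lemma \ref{residue}(1), we get
$$\sum_i\omega_i\,(\partial^{(n)}h_i)^p\in B\qquad\text{for all }n\geqslant0.$$
Now $\partial^{(n)}(h_i^p)$ equals $(\partial^{(n/p)}h_i)^p$ if $p$ divides $n$, and is zero otherwise. So we have proved the case $m=0$ of
\begin{equation}\label{wronski}
\sum_i\partial^{(m)}\omega_i\cdot\partial^{(n)}(h_i^p)\in B\qquad\text{for all }m,n\geqslant0.
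\end{equation}
Apply $\partial^{(m)}$ to that case. By the Leibniz rule, the result is the sum in \eqref{wronski} plus integer multiples of such sums with smaller $m$. So \eqref{wronski} follows by induction on $m$.

The vectors $(\partial^{(m)}\omega_i)_i$, for $m\geqslant0$, generate $B^N$. Indeed, $B$ is integral, so the Taylor series of the $\omega_i$ at any closed point are linearly independent. Taking $n=0$ in \eqref{wronski}, we deduce that $h_i^p\in B$ for each $i$. Thus $\eta_{\varphi,w_i}$ is regular at $y$.

By hypothesis, the $w_i$ span $W$ as $v$ and $b$ vary. So every $\eta_{\varphi,w}$ is regular at $y$. As $y$ is arbitrary, all these forms vanish. Hence $W$ satisfies $(H_{p^2})$, and Proposition \ref{small} applies.
\end{proof}

\section{Determinant and Pfaffian line bundles}
We now prove Theorem \ref{main1}. So $p>2$, $\cG=\cG^\pm$, and $S$ is the branch locus of $\pi$. We write $|S|=2n$.

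\subsection{First cases}
The ind-scheme $\sQ$ is reduced \cite[Theorem 0.2]{PR1}. It is closed in the product of the affine Grassmannians of $\SL_r$ at the ramification points. So $\cD$ is ample on $\sQ$, and is an exterior product of bundles which are equivariant under central extensions of the loop groups. A modification at $y\in U$ gives modifications by $g$ and $\sigma^\pm(g)$ at the two points above $y$. Hence $\cD$ has central charge $2$.

Write $\pi_*\cO_X=\cO_Y\oplus\delta^{-1}$, and let $\kappa$ be a line bundle on $X$ of norm $K_Y\otimes\delta$. If $E$ is $\sigma$-alternating, then $\pi_*(E\otimes\kappa)$ has a non-degenerate quadratic form with values in $K_Y$ \cite[Proposition 4.1]{Z}. The Pfaffian construction of \cite[\S7]{LS} needs only that $2$ be invertible. It gives the square root $\cP$ of $\cD$, with a section vanishing exactly where $H^0(E\otimes\kappa)\ne0$. The bundle $\cP$ does not depend on $\kappa$, since the Picard group is torsion free \cite[Theorem 3]{He}. It has central charge $1$.

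The bundles $\kappa$ form a family of dimension $g_Y+n-1$. Those having a section form a family of dimension at most $\dim|K_Y\otimes\delta|=g_Y+n-2$. So for general $\kappa$ the Pfaffian section does not vanish at the trivial bundle. Likewise, the theta function of $\kappa$ is a non-zero section of $\cD$ on $\SU_X^{\sigma,+}(r)$.

Proposition \ref{sharp} now gives all the assertions of Theorem \ref{main1} for $k\geqslant p$. Theorem \ref{main2}(1) shows that \eqref{minus} is bijective for $k<p$, and that \eqref{plus} is bijective for $2k<p$. It remains to study
$$\cG=\cG^+,\qquad\cL=\cD^k,\qquad p<c=2k\leqslant2p-2.$$

\subsection{The symmetric case}
Change basis so that the symmetric form is anti-diagonal, and use the upper triangular Borel subgroup. Then $\Gamma$ contains the torus $T$ of constant matrices $\diag(a,1,\dots,1,a^{-1})$.

Fix $x\in S$ and $y\in U$. By weak approximation, there is $s\in\F(X)$ with $\sigma(s)=-s$ and with a simple zero above $x$, such that $t=s^2$ is a unit at $y$ and $dt$ does not vanish at $y$. In terms of elementary matrices, put
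$$e=s^{-1}E_{1r},\qquad f=sE_{r1}.$$
We use the chart given by $t$, by $\nu=e$, by a localization $B$ of $\cO(\pi^{-1}U)$, and by the tautological splitting conjugated by $\diag(s,1,\dots,1)$. It takes $e$ and $f$ to $e_\theta$ and $e_{-\theta}$. We use the place above $x$, with $z$ the value of $s$ on $\Delta$. Thus $\tau=t-z^2$.

Write $V=V_x\otimes V'$, where $V_x$ is the factor at $x$. Let $w\in V_x$ be the evaluation vector at the base point. The elements $e$ and $f$ generate the Lie algebra of a subgroup $\SL_2$ of the loop group at $x$. The orbit of the base point under this subgroup is a line in the affine Grassmannian of $\SL_r$, on which $\cD$ has degree $1$. Since $k<p$, the vector $w$ generates a simple $\SL_2$-module $E_k\subset V_x$. It has basis $w,ew,\dots,e^kw$, and $fw=0$. The operators $e$ and $f$ are bijections between its consecutive weight spaces.

We need a local form of the equivariance of $\Phi$. An element
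$$g\in\cG\big(O[[t]][1/(t(t-z^2))]\otimes C\big)$$
acts on $\sZ\otimes C$ by Beauville--Laszlo gluing along $x\cup\Delta$. Its reductions modulo the powers of $z$ are points of the loop group at $x$, and we can lift them compatibly to the central extension. By the theorem on formal functions, these lifts define an automorphism of $(\sZ,\cL)\otimes C$. So Proposition \ref{vertex} applies to it. On the generic fiber, it acts by the tensor product of lifts of the expansions of $g$ at $t=0$ and at $t=z^2$.

An element of the Lie algebra of weight $\pm2$ under $T$ has a unique lift of the same weight. We always use this lift, so no central terms occur below.

Say that $b\in M_c$ has \emph{symbol} $w'\in V_x$ if there is an integer $d$ such that
$$\Phi(w\otimes v'\otimes b)\in z^{-2d}\big(w'\otimes v'+zV[[z]]\big)\qquad\text{for all }v'\in V'.$$
The vector $\vac$ has symbol $w$.

\begin{lemm}\label{symbol}
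Let $b$ have symbol $w'$. Then $f(0)b$ has symbol $fw'$. If $e(0)b=0$, then $e(-1)b$ has symbol $ew'$.
\end{lemm}
\begin{proof}
Since $fw=0$, equivariance under $f$ gives $\Phi(w\otimes v'\otimes f(0)b)=f\,\Phi(w\otimes v'\otimes b)$.

Next take $\xi=e\cdot t/(t-z^2)$. Its expansion at $t=0$ involves only the elements $et^m$ with $m\geqslant1$. These fix the base point and have non-zero weight, so they kill $w$. Its expansion at $t=z^2$ is $e(0)+z^2e(-1)$. Finally, $\iota(\xi)=\sum_{m\geqslant0}z^{2m}et^{-m}$ is congruent to $e$ modulo $z$. If $e(0)b=0$, equivariance gives
$$z^2\,\Phi(w\otimes v'\otimes e(-1)b)=\iota(\xi)\,\Phi(w\otimes v'\otimes b).\qedhere$$
\end{proof}

\begin{lemm}\label{chain}
Assume that $r\geqslant3$ or that $k\leqslant p-2$. Then $M'_c$ contains a singular vector of restricted weight having a non-zero symbol in $E_k$.
\end{lemm}
\begin{proof}
Put $m=2k-p+1$. Then $c=p-1+m$ and $0<m\leqslant k<p$.

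Suppose that $r\geqslant3$. By Lemma \ref{singular}(1), the vector $e(-1)^m\vac$ is singular. Its coordinates are $p-1-m$ at the node $0$, $m$ at the two adjacent nodes, and $0$ elsewhere. So its weight is restricted. Its symbol is $e^mw\ne0$.

Suppose that $r=2$. Put $\ell=2p-2-c$, so that $0<\ell<p-1$, and put $j_i=p-1-i\ell$. Thus $j_1=m$. Let $N$ be the largest index with $j_N>0$. Set $b_0=\vac$ and, for $1\leqslant i\leqslant N$,
$$b_i=e(-1)^{j_i}b_{i-1}\quad(i\text{ odd}),\qquad b_i=f(0)^{j_i}b_{i-1}\quad(i\text{ even}).$$
The two coordinates of a weight add up to $c$. By Lemma \ref{singular}(1) and induction, $b_i$ is singular. Its coordinates are $p-1-j_i$ at the node just used and $p-1+j_{i+1}$ at the other node. Since $-\ell<j_{N+1}\leqslant0$, the weight of $b_N$ is restricted.

The operator $e(0)$ kills singular vectors and commutes with $e(-1)$. So Lemma \ref{symbol} shows that $b_N$ has symbol $\cdots e^{j_3}f^{j_2}e^{j_1}w$. The $j_i$ decrease, so the sums $j_1-j_2+\dots\pm j_i$ lie in $[0,m]\subset[0,k]$ for $i\leqslant N$. Hence this symbol is non-zero.
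\end{proof}

\begin{prop}\label{symmetric}
Under the hypothesis of Lemma \ref{chain}, the map \eqref{plus} is an isomorphism.
\end{prop}
\begin{proof}
Let $b$ be given by Lemma \ref{chain}, and put $I=\mathrm U(\hg)b\subset M'_c$. It is stable under $\hG(\F)$ by Lemma \ref{singular}(2). Let $V^\flat\subset V$ be the span of the coefficients of the series in $\Phi(V\otimes I)$.

An element $g\in\cG(K_x)$ is regular at $t=z^2$, so its expansion there preserves $I\otimes\F((z))$. With a lift independent of $z$, the operator $\iota(g)$ is the action of $g$ on $V_x$. By equivariance, $V^\flat$ is stable under the central extension of $\cG(K_x)$.

The space $V^\flat$ contains $w'\otimes V'$ for some non-zero $w'\in E_k$. Since $E_k$ is simple, it contains $w\otimes V'$. The translates of $w$ are all the evaluation vectors, and these span $V_x$. So $V^\flat=V$. This holds for each $y\in U$, and $c<p^2$. We conclude by Proposition \ref{beyond}.
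\end{proof}

\subsection{Rank two and the Steinberg module}
One case remains. It involves the affine Steinberg module, which was studied by Mathieu \cite{M2}.

\begin{prop}\label{steinberg}
Let $r=2$ and $k=p-1$. Then \eqref{plus} is an isomorphism if and only if $g_X-g_Y\leqslant1$.
\end{prop}
\begin{proof}
Conjugation by $\diag(s,1)$ identifies the loop group at $x$ with $L\SL_2$, and the stabilizer of the base point with an Iwahori subgroup. The bundle $\cD$ has degree $1$ on one Schubert line, as we saw, and hence on the other by symmetry. So $w$ is singular of weight $(p-1)\rho$, where $\rho$ has both coordinates equal to $1$.

By Lemma \ref{singular}(2), $V_x=\mathrm U(\hg)w$. The action of $\hg$ comes from a group action, so it respects $p$-th powers. Thus $V_x$ is a quotient of the module induced from the line $\F w$ over the restricted enveloping algebra. The induced module has character
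$$e^{(p-1)\rho}\prod_{\alpha>0}\frac{1-e^{-p\alpha}}{1-e^{-\alpha}}.$$
The character of $V_x$ is given by the Weyl--Kac formula in every characteristic \cite{M1}, \cite{F}. By the denominator identity, the two characters agree. So $V_x$ is the induced module.

Put $\mathfrak g_S=\bigoplus_{x\in S}\Lie\cG(K_x)$ and $\mathfrak b=\bigoplus_{x\in S}\Lie\cG(\widehat\cO_x)$. Then
$$\Lie\Gamma\cap\mathfrak b=H^0(Y,\Lie\cG),\qquad\mathfrak g_S/(\Lie\Gamma+\mathfrak b)=H^1(Y,\Lie\cG).$$
We have $\Lie\cG=\cO_Y\oplus\delta^{-1}\oplus\delta^{-1}$, with $T$-weights $0$, $2$ and $-2$. So the first space is $\Lie T$. In the second, the weights $2$ and $-2$ each have multiplicity $d=g_X-g_Y$, and the other weights are zero.

Choose weight vectors $\xi_i\in\mathfrak g_S$ lifting a basis of $H^1(Y,\Lie\cG)$. Let $w_S\in V$ be the evaluation vector at the base point. It is fixed by $T$, because $T$ acts on the fiber of $\cD$ at the trivial bundle through a character of $\SL_2$. By the Poincar\'e--Birkhoff--Witt theorem, the restricted $\Lie\Gamma$-module $V$ is induced from the $\Lie T$-module with basis
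$$\prod_i\xi_i^{n_i}\,w_S,\qquad0\leqslant n_i<p.$$
Hence the coinvariants $W$ have a basis consisting of those monomials whose $T$-weight is divisible by $p$.

The weights of the monomials are all the integers $2j$ with $|j|\leqslant d(p-1)$. If $d\geqslant2$, the weight $2p$ occurs in $W$, so $\Gamma$ acts non-trivially. If $d\leqslant1$, only the weight $0$ occurs in $W$. Since $a^{(m)}$ raises weights by $2m$, it then vanishes on $W$ for $m>0$. So $\Gamma$ acts trivially by Proposition \ref{root}.
\end{proof}

Propositions \ref{symmetric} and \ref{steinberg} complete the proof of Theorem \ref{main1}.

\begin{thebibliography}{PR2}
\bibitem[BP]{BP} V. Balaji, Y. Pandey, \emph{Conformal blocks, parahoric torsors and Borel--Weil--Bott}, arXiv:2506.17573.
\bibitem[BL]{BL} A. Beauville, Y. Laszlo, \emph{Conformal blocks and generalized theta functions}, Comm. Math. Phys. 164 (1994), 385--419.
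\bibitem[BD]{BD} A. Beilinson, V. Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.
\bibitem[DH]{DH} C. Damiolini, J. Hong, \emph{Line bundles on the moduli stack of parahoric bundles}, with an appendix by S. Gao, arXiv:2412.08826.
\bibitem[F]{F} G. Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003), 41--68.
\bibitem[FB]{FB} E. Frenkel, D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, second edition, AMS, 2004.
\bibitem[G]{Gri} C. Griffin, \emph{Conformal blocks for modular vertex algebras}, arXiv:2609.38376.
\bibitem[He]{He} J. Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. 347 (2010), 499--528.
\bibitem[HK]{HK} J. Hong, S. Kumar, \emph{Conformal blocks for Galois covers of algebraic curves}, Compos. Math. 159 (2023), 2191--2259.
\bibitem[LS]{LS} Y. Laszlo, C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 499--525.
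\bibitem[M1]{M1} O. Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).
\bibitem[M2]{M2} O. Mathieu, \emph{On some modular representations of affine Kac--Moody algebras at the critical level}, Compos. Math. 102 (1996), 305--312.
\bibitem[PR1]{PR1} G. Pappas, M. Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008), 118--198.
\bibitem[PR2]{PR2} G. Pappas, M. Rapoport, \emph{Some questions about $\mathcal G$-bundles on curves}, Adv. Stud. Pure Math. 58 (2010), 159--171.
\bibitem[R]{R} T. Richarz, \emph{Affine Grassmannians and geometric Satake equivalences}, Int. Math. Res. Not. (2016), 3717--3767. Numbering as in arXiv:1311.1008.
\bibitem[St]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.
\bibitem[Z]{Z} H. Zelaci, \emph{Moduli spaces of anti-invariant vector bundles and twisted conformal blocks}, arXiv:1711.08296.
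\end{thebibliography}
\end{document}
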